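# The linearized Calderón problem on Kähler manifolds without approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillarmou, Salo and Tzou proved that products of harmonic functions form a complete set on compact Kähler manifolds with boundary that carry enough holomorphic functions. Liimatainen and Salo later deduced this from the Stone–Weierstrass theorem. We give a direct proof that uses one finite subcover and one inequality, and no approximation theorem.

## 1. Known results and what is new

Let $(M,g)$ be a compact Kähler manifold with smooth boundary. Let $\mathcal O(M)$ be the algebra of functions in $C^\infty(M)$ that are holomorphic in the interior. Call a point $p\in M$ *separated* if for every $x\ne p$ there is $a\in\mathcal O(M)$ with $a(x)\neq a(p)$. The manifold is *holomorphically separable* if all its points are separated.

The linearized Calderón problem asks whether the condition

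$$
\int_M f\,u_1u_2\,dV_g=0\qquad\text{for all harmonic } u_1,u_2\in C^\infty(M) \tag{1}
$$

forces $f=0$. By bilinearity, it does not matter whether the $u_j$ are real or complex valued.

**Previous proofs.** Guillarmou, Salo and Tzou [GST, Theorem 1.1] proved that (1) implies $f=0$ under three assumptions:

- $M$ is holomorphically separable;
- $M$ has local charts given by functions in $\mathcal O(M)$;
- $f$ is smooth and vanishes to infinite order at $\partial M$.

They construct holomorphic Morse functions by a transversality theorem and then apply stationary phase.

The simplest earlier proof that I know is due to Liimatainen and Salo [LS, Theorem 1.3]. It needs only separability, and it allows a finite measure in place of $f\,dV_g$. They observe that the span of the products $u\bar v$, with $u,v\in\mathcal O(M)$, is dense in $C(M)$ by the complex Stone–Weierstrass theorem. A recent completeness theorem of Busch, Liimatainen and Uhlmann [BLU] needs no complex structure, but it assumes a real-analytic metric and so does not contain these results.

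**This note.** The contribution is a proof that removes the density step. It gives the following pointwise statement.

> **Theorem.** Let $(M,g)$ be a compact Kähler manifold with smooth boundary, and let $f\in C(M)$ satisfy (1). Then $f(p)=0$ at every separated point $p$. In particular, $f\equiv0$ if $M$ is holomorphically separable.

This contains [GST, Theorem 1.1] in full, without its second and third assumptions. The idea is that we only need one test function whose integral against $f$ is positive. That function does not have to approximate anything.

**Credit.** The ingredients are classical. Testing against holomorphic and antiholomorphic functions comes from [GST], and the use of their multiplicative structure from [LS]. The sum of squares $\rho$ below is a standard device. It appears in a proof of Stone–Weierstrass [BD], and it is used to build plurisubharmonic functions in [D, Chapter I, Lemma 6.17] and [LS, §3]. Integrating against high powers of a function that exceeds $1$ only where $f>0$ is Lebesgue's method for proving completeness of the trigonometric system; see [Z, Chapter I, §6]. No result from these sources is assumed below.

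## 2. The proof

Like both earlier proofs, ours starts from a standard fact. We include its verification.

**Lemma.** If $u\in\mathcal O(M)$, then $u$ and $\bar u$ are harmonic.

*Proof.* The Kähler condition says that the complex structure $J$ is orthogonal and $\nabla J=0$. Let $H=\nabla du$ be the Hessian, which is symmetric. Differentiating the Cauchy–Riemann equation $du\circ J=i\,du$ gives $H(X,JY)=iH(X,Y)$. By symmetry, $H(JX,JX)=-H(X,X)$. Summing over an orthonormal basis gives $\operatorname{tr}H=-\operatorname{tr}H$. Hence $\Delta_gu=0$, and by conjugation $\Delta_g\bar u=0$. ∎

**Proof of the Theorem.** By (1) and the Lemma,

$$
\int_M f\,|u|^2\,dV_g=0\qquad\text{for all }u\in\mathcal O(M). \tag{2}
$$

Suppose that $p$ is separated and $f(p)\ne0$. Replacing $f$ by $\operatorname{Re}(f/f(p))$ preserves (2), so we may assume that $f$ is real and $f(p)>0$.

The open sets $\{a\neq0\}$, with $a\in\mathcal O(M)$ and $a(p)=0$, cover $M\setminus\{p\}$. Finitely many of them cover the compact set $K=\{f\le0\}$. This gives a function

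$$
\rho=|a_1|^2+\dots+|a_N|^2
$$

that vanishes at $p$ and is positive on $K$ (take $\rho=0$ if $K$ is empty). Rescale the $a_j$ so that $\rho\le1$ on $M$, and choose $\delta>0$ with $\rho\ge2\delta$ on $K$.

The function $w=1+2\delta-\rho$ is positive on $M$. It is at most $1$ on $K$, and at least $1+\delta$ on $U=\{\rho<\delta\}$. Since $|u|^2|v|^2=|uv|^2$, every power $w^k$ is a finite linear combination of functions $|u|^2$ with $u\in\mathcal O(M)$. Using (2) and the fact that $fw^k>0$ outside $K$, we get

$$
0=\int_M f\,w^k\,dV_g\ \ge\ (1+\delta)^k\int_U f\,dV_g-\int_K|f|\,dV_g\qquad(k=1,2,\dots). \tag{3}
$$

The set $U$ is open, contains $p$ and is disjoint from $K$, so $\int_Uf\,dV_g>0$. Thus (3) fails for large $k$. ∎

## 3. Comparison with the earlier proofs

Compared with [GST], the proof needs no Morse functions, transversality, amplitudes, stationary phase or control of boundary terms.

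The proof in [LS] is also only a few lines long on the page. However, all its work, apart from the Lemma, is done inside the Stone–Weierstrass theorem. The simplification claimed here concerns the complete argument. If one supplies the elementary proof of Stone–Weierstrass by Brosowski and Deutsch [BD], that route has the following steps after the reduction to real functions.

1. Use compactness to build a sum of squares that vanishes at a point and is positive outside a neighbourhood of it.
2. Turn it into approximate cutoff functions, using the polynomials $(1-t^m)^{\ell^m}$ and Bernoulli's inequality.
3. Use compactness again, and multiply cutoffs, to approximately separate two disjoint closed sets.
4. Slice an arbitrary continuous function along its levels, and add the separating functions to approximate it uniformly.
5. Pass to the limit in the integral identity.

Section 2 keeps step 1 and replaces steps 2–5 by the single inequality (3).

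The other standard proofs of Stone–Weierstrass also use tools that are absent here. The lattice proof needs polynomial approximation of $|t|$ and two compactness arguments. De Branges's proof [dB] needs the Hahn–Banach and Krein–Milman theorems. Ransford's proof [R] needs a minimal-set argument and cutoff polynomials as in step 2. Section 2 uses no closure of a function space, no infinite series, and no interchange of a limit with an integral.

## 4. Two complements

Neither of these is needed for the Theorem.

### Manifolds that are not holomorphically separable

By continuity, the Theorem gives $f\equiv0$ as soon as the separated points are dense. For example, let $n\geq2$ and let

$$
M=\{(z,\ell)\in\mathbb C^n\times\mathbb{CP}^{n-1}: z\in\ell,\ |z|\le1\}
$$

be the closed unit ball blown up at the origin. Give it any Kähler metric, such as the one induced from the product.

Holomorphic functions are constant on $\{0\}\times\mathbb{CP}^{n-1}$, so the theorems of [GST] and [LS] do not apply as stated. But $z_1,\dots,z_n$ separate each point with $z\ne0$ from all other points. Hence (1) implies $f\equiv0$ for every $f\in C(M)$. One could also obtain this from Stone–Weierstrass by pushing $f\,dV_g$ forward to the ball; here no such step is needed.

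### Measures

The version for measures in [LS] can also be proved without Stone–Weierstrass.

**Proposition.** Let $M$ be holomorphically separable. Let $\mu$ be a finite complex Borel measure on $M$ such that $\int u_1u_2\,d\mu=0$ for all harmonic $u_1,u_2\in C^\infty(M)$. Then $\mu=0$.

*Proof.* Call a set $P=\{|a_1|\le1,\dots,|a_N|\le1\}$, with $a_j\in\mathcal O(M)$, a polyhedron. Put

$$
\chi_k=\exp\Big(-\frac1k\sum_{j=1}^N|a_j^k|^2\Big).
$$

The exponential series converges uniformly on $M$, and each of its terms is a linear combination of functions $|u|^2$ with $u\in\mathcal O(M)$. By the Lemma, $\int\chi_k\,d\mu=0$. Also $0\le\chi_k\le1$ and $\chi_k\to\mathbf 1_P$ pointwise, so $\mu(P)=0$ by dominated convergence. Finite intersections of polyhedra are polyhedra. By inclusion–exclusion, $\mu$ therefore gives mass zero to every finite union of polyhedra, and hence to every countable union.

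Let $V\subset M$ be open and $p\in V$. For each $x\notin V$, choose $a\in\mathcal O(M)$ with $a(p)=0$ and $a(x)=2$. Finitely many of the sets $\{|a|>1\}$ cover $M\setminus V$. The corresponding polyhedron is a neighbourhood of $p$ contained in $V$. Since $M$ is second countable, $V$ is a countable union of polyhedra, so $\mu(V)=0$. A finite Borel measure is determined by its values on open sets, so $\mu=0$. ∎
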